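\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lj}{\lambda\mathtt{j}}
\newcommand{\obox}{\mathtt{obox}}
\newcommand{\fv}{\mathtt{fv}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\ems}{[\,]}

\title{Preservation of Strong Normalisation modulo permutations\\ by counting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Accattoli and Kesner proved that the structural $\lambda$-calculus preserves $\beta$-strong normalisation modulo equations that permute, compose and decompose explicit substitutions. We give a short, self-contained proof of their theorem. First, we type every $\beta$-strongly normalising term with non-idempotent intersection types. Second, we show that the equations only regroup the pieces of a typing derivation. This yields a triple of natural numbers that the equations preserve and every reduction step decreases. Finally, we extend the proof to unboxing, and we show that unrestricted boxing, which they left open, breaks the theorem.
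\end{abstract}

\section*{Introduction}

Calculi with explicit substitutions divide a $\beta$-step into smaller steps. One expects such a refinement to satisfy \emph{preservation of strong normalisation} (PSN): a $\lambda$-term without infinite $\beta$-reductions should not acquire infinite reductions in the finer system. Melli\`es~\cite{Mel95} showed that this can fail when substitutions are allowed to enter one another, and proofs of PSN for calculi with composition tend to be long.

\medskip
\textbf{The structural $\lambda$-calculus}. In the calculus $\lj$ of Accattoli and Kesner~\cite{AK10,AK12}, an explicit substitution, or \emph{jump}, is erased, executed or duplicated according to the number of occurrences of its variable. Jumps need not travel through the term, so their movements can be specified by equations. These generate the \emph{substitution equivalence} $\equiv_\obox$, which includes composition and decomposition of jumps. The main theorem of~\cite{AK12} is that $\lj$ modulo $\equiv_\obox$ enjoys PSN.

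The difficulty is that $\equiv_\obox$ changes the lengths of reductions and cannot be postponed. The original proof projects $\lj$ into an auxiliary calculus with a Hydra-like erasure rule and an unboxing rule. It proves PSN for that calculus by separating each term into a trunk and a multiset of surface jumps. It also needs a termination theorem for the jump rules, obtained from a multiset of potential multiplicities.

\medskip
\textbf{Content of the paper}. We prove the same theorem with no auxiliary calculus, no multiset ordering and no separate termination argument for jumps. No result from the literature is assumed.

A derivation in a non-idempotent type system contains one subderivation for each use of an argument. The equations of $\equiv_\obox$ only regroup these subderivations, and the duplication of a jump only shares them out between the two copies. So let $W(t)$ be the least number of variable axioms in a derivation for $t$, let $\ell(t)$ be the number of variable occurrences in $t$, and let $a(t)$ be its number of abstractions. They behave as follows:
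\[
\begin{array}{l|ccc}
 & W & \ell & a\\ \hline
\text{equations} & \text{unchanged} & \text{unchanged} & \text{unchanged}\\
\text{erasing or executing a jump} & \text{decreases} & &\\
\text{duplicating a jump} & \text{does not increase} & \text{increases} &\\
\text{creating a jump} & \text{does not increase} & \text{unchanged} & \text{decreases}
\end{array}
\]
Every variable occurrence is typed at least once, so $\ell\le W$. Hence $(W,\,W-\ell,\,a)$ decreases lexicographically in $\mathbb N^3$.

\medskip
\textbf{Road Map}.
\begin{itemize}
\item Sections~\ref{s:prelim} and~\ref{s:calculus} fix the notation and define the calculus.
\item Section~\ref{s:types} types the $\beta$-strongly normalising terms.
\item Section~\ref{s:psn} justifies the table above, which completes the proof of PSN.
\item Section~\ref{s:cons} contains further results, none of which is needed for the main theorem.
\end{itemize}

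\textbf{Related Work}. Non-idempotent intersection types go back to Gardner~\cite{Gar94} and Kfoury~\cite{Kfo00}. De Carvalho~\cite{dC18} used the size of their derivations to measure evaluation; see~\cite{BKV17} for a survey.

The closest work is that of Bernadet and Graham-Lengrand~\cite{BGL13}, who use these types to characterise strong normalisation in the $\lambda$-calculus and in two calculi with explicit substitutions, $\lambda S$ and $\lambda lxr$. Our typing rules are their rules for $\lambda$-terms, written with multisets and counting variables instead of applications. Lemmas~\ref{l:rel}--\ref{l:typable} and the shrinking of environments under reduction are standard in that setting, and we reprove them. They also observe that the derivations for a substitution can be distributed over an intersection when its variable has a non-empty type, which is the mechanism behind our treatment of the box equations. In $\lambda S$, however, composition is an oriented rule. Kesner and Ventura~\cite{KV14} applied the same method to a calculus acting at a distance.

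The use of an increasing but bounded quantity to prove termination is due to Nederpelt~\cite{Ned73} and Klop~\cite{Klo80}. It is also known that a non-idempotent derivation bounds the size of the reducts of its subject (see the discussion in~\cite{DR13}). David~\cite{Dav11} gave a short proof of PSN for oriented permutations of $\lambda$-terms.

What we add is the exact invariance of judgements under $\equiv_\obox$, the measure that results from it, and the doubling argument of Section~\ref{s:unbox}. We know of no earlier proof of the theorem other than the original one.

\section{Preliminary notions}\label{s:prelim}

Let $\to_R$ be a relation and $\equiv_E$ an equivalence on the same set. \textbf{Reduction modulo $E$} is defined by $t\to_{R/E}t'$ iff $t\equiv_E s\to_R s'\equiv_E t'$ for some $s,s'$. We write $t\in\SN_R$ if no infinite $R$-reduction starts from $t$. If moreover $R$ is finitely branching, $\eta_R(t)$ is the length of a longest $R$-reduction from $t$. A system $R$ whose terms include the $\lambda$-terms enjoys \textbf{PSN} if every $\lambda$-term in $\SN_\beta$ is in $\SN_R$.

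All multisets are finite. We write $\ems$ for the empty multiset, $M+N$ for the sum, $N\subseteq M$ for inclusion and $\#M$ for the number of elements, always counting repetitions.

\section{The structural $\lj$-calculus and its equational theory}\label{s:calculus}

\textbf{Terms} are given by
\[ t,u,v,s ::= x \mid \lambda x.t \mid t\,u \mid t[x/u]. \]
The \textbf{jump} $[x/u]$ binds $x$ in $t$, and a \textbf{$\lambda$-term} is a term without jumps. We work up to renaming of bound variables, which are chosen distinct from each other and from the free ones. We write $\fv(t)$ for the set of free variables of $t$, $|t|_x$ for the number of free occurrences of $x$ in $t$, and $t\{x/u\}$ for the capture-avoiding replacement of $x$ by $u$. A \textbf{context} $C$ is a term with one hole $\Box$, and $C\langle t\rangle$ is the result of filling the hole with $t$.

\begin{figure}[ht]
\[
\begin{array}{lrcll}
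(\mathtt{dB}) & (\lambda x.t)\mathtt L\ u &\mapsto& t[x/u]\mathtt L\\
(\mathtt w) & t[x/u] &\mapsto& t & \text{if } |t|_x=0\\
(\mathtt d) & t[x/u] &\mapsto& t\{x/u\} & \text{if } |t|_x=1\\
(\mathtt c) & t[x/u] &\mapsto& t'[x/u][y/u] & \text{if } |t|_x>1\\[2ex]
(\mathtt{CS}) & t[x/u][y/v] &\sim& t[y/v][x/u] & \text{if } x\notin\fv(v),\ y\notin\fv(u)\\
(\sigma_1) & \lambda y.(t[x/u]) &\sim& (\lambda y.t)[x/u] & \text{if } y\notin\fv(u)\\
(\sigma_2) & t[x/u]\,v &\sim& (t\,v)[x/u] & \text{if } x\notin\fv(v)\\
(\mathtt{box}_1) & (t\,v)[x/u] &\sim& t\,(v[x/u]) & \text{if } x\notin\fv(t),\ x\in\fv(v)\\
(\mathtt{box}_2) & t[y/v][x/u] &\sim& t[y/v[x/u]] & \text{if } x\notin\fv(t),\ x\in\fv(v)
\end{array}
\]
\caption{Rules and equations of $\lj/\obox$}\label{f:calculus}
\end{figure}

The rules and equations are in Figure~\ref{f:calculus}. In $\mathtt{dB}$, $\mathtt L$ is a possibly empty list of jumps, none of which binds a free variable of $u$. In $\mathtt c$, the term $t'$ is obtained from $t$ by renaming some, but not all, of the free occurrences of $x$ into a fresh variable $y$. Thus $t=t'\{y/x\}$ and $x,y\in\fv(t')$. The relation $\to_{\lj}$ is the closure of the four rules under contexts, and $\equiv_\obox$ is the least equivalence that is closed under contexts and contains the five equations.

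We let $a(t)$ be the number of abstractions in $t$, and $\ell(t)\geq 1$ the number of leaves of its syntax tree:
\[ \ell(x)=1,\qquad \ell(\lambda x.t)=\ell(t),\qquad \ell(t\,u)=\ell(t[x/u])=\ell(t)+\ell(u). \]
The \textbf{expansion} of a term is the $\lambda$-term obtained by rewriting each subterm $t[x/u]$ as $(\lambda x.t)u$. Expansion preserves $\fv$ and $\ell$, and it commutes with substitution and with the filling of contexts.

\section{A type system for $\lj$}\label{s:types}

\subsection{Types and derivations}

\textbf{Types} are given by $\tau,\rho ::= \star \mid M\to\tau$, where $M$ is a \emph{non-empty} multiset of types. An \textbf{environment} $\Gamma$ maps each variable to a multiset of types, which is empty for all but finitely many variables. Sum and inclusion of environments are pointwise. The environment $\Gamma\setminus x$ is $\Gamma$ with the value at $x$ reset to $\ems$, and $x:N$ is the environment that is $N$ at $x$ and empty elsewhere. We say that $M$ \textbf{covers} $N$ if $M\neq\ems$ and $N\subseteq M$.

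A \textbf{judgement} $\Gamma\vdash^n t:\tau$ carries a \textbf{weight} $n$, which counts the axioms in its derivation. For $M=[\rho_1,\dots,\rho_p]$ with $p\ge0$, the notation $\Delta\vdash^m u:M$ stands for a \textbf{family} of derivations $\Delta_i\vdash^{m_i}u:\rho_i$ $(1\le i\le p)$ with $\Delta=\sum_i\Delta_i$ and $m=\sum_i m_i$. A family for $u:M_1+M_2$ is therefore the same thing as a family for $u:M_1$ together with a family for $u:M_2$. The rules for $\lambda$-terms are in Figure~\ref{f:types}. We omit weights and environments when they play no role.

\begin{figure}[ht]
\[
\frac{}{x:[\tau]\vdash^1 x:\tau}\,(\mathtt{ax})
\qquad
\frac{\Gamma\vdash^n t:\tau\qquad M\text{ covers }\Gamma(x)}{\Gamma\setminus x\vdash^n\lambda x.t:M\to\tau}\,(\mathtt{abs})
\]
\[
\frac{\Gamma\vdash^n t:M\to\tau\qquad \Delta\vdash^m u:M}{\Gamma+\Delta\vdash^{n+m}t\,u:\tau}\,(\mathtt{app})
\]
\caption{The type system}\label{f:types}
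\end{figure}

By definition, \emph{a term with jumps has the derivations of its expansion}. So the derivations for $t[x/u]$ are exactly those of the form
\[
\frac{\Gamma\vdash^n t:\tau\qquad \Delta\vdash^m u:M\qquad M\text{ covers }\Gamma(x)}{(\Gamma\setminus x)+\Delta\vdash^{n+m}t[x/u]:\tau}\,(\mathtt{jump})
\]
A term is \textbf{typable} if it has a derivation.

\begin{lem}[Covering]\label{l:cover}\hfill
\begin{enumerate}
\item If $M$ covers $N$, then $M\ne\ems$, $N\subseteq M$, and $M$ covers every $N'\subseteq N$.
\item Let $N_1,\dots,N_p$ be non-empty, with $p\ge1$. Then $M$ covers $N_1+\dots+N_p$ iff $M$ can be written as $M_1+\dots+M_p$ with each $M_i$ covering $N_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Point 1 and the ``if'' part of Point 2 are immediate. For the ``only if'' part, take $M_i=N_i$ for $i\ge2$ and let $M_1$ be the rest of $M$.
\end{proof}

\begin{lem}[Relevance]\label{l:rel}
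Let $\Gamma\vdash^n t:\tau$. Then $\Gamma(x)\neq\ems$ iff $x\in\fv(t)$. Moreover, $n\ge\ell(t)$.
\end{lem}

\begin{proof}
By induction on the derivation. In $(\mathtt{app})$ the multiset $M$ is non-empty, so the argument is typed at least once.
\end{proof}

In particular, a family $\Delta\vdash^m u:M$ has $\Delta(y)=\ems$ for every $y\notin\fv(u)$, and has $m\ge1$ if $M\neq\ems$.

\subsection{Typing the strongly normalising terms}

A derivation for $t\{x/u\}$ is a derivation for $t$ in which the axioms for $x$ have been replaced by derivations for $u$. The next lemma makes this precise.

\begin{lem}[Substitution]\label{l:sub}
$\Gamma\vdash^n t\{x/u\}:\tau$ holds iff there are $\Gamma'\vdash^k t:\tau$ and $\Delta\vdash^m u:\Gamma'(x)$ such that
\[ \Gamma=(\Gamma'\setminus x)+\Delta \qquad\text{and}\qquad n=k-\#\Gamma'(x)+m. \]
\end{lem}

\begin{proof}
By taking expansions, we may assume that $t$ and $u$ are $\lambda$-terms. We prove both directions by induction on $t$.
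\begin{itemize}
\item $t=x$. Then $\Gamma'=x:[\tau]$ and $k=1$, so both sides say that $\Gamma\vdash^n u:\tau$.
\item $t=y\neq x$. Then $\Gamma'=y:[\tau]$, $k=1$, and the family for $u$ is empty. Both sides say that $\Gamma=y:[\tau]$ and $n=1$.
\item $t=\lambda y.s$, with $y\neq x$ and $y\notin\fv(u)$. Apply the induction hypothesis to $s$. Since $\Delta(y)=\ems$, the corresponding environments for $s$ and $s\{x/u\}$ agree on $y$. So $(\mathtt{abs})$ applies to both with the same multisets, and removing $y$ preserves the two equalities.
\item $t=s\,v$. A derivation for $t\{x/u\}$ consists of a derivation for $s\{x/u\}:[\rho_1,\dots,\rho_p]\to\tau$ and derivations for $v\{x/u\}:\rho_i$. By the induction hypothesis, these $p+1$ derivations correspond to derivations of the same types for $s$ and $v$, with environments $\Gamma'_0,\dots,\Gamma'_p$, together with families for $u:\Gamma'_j(x)$. The former are the premises of a derivation for $t:\tau$ with environment $\Gamma'=\sum_j\Gamma'_j$. The latter amount to a single family for $u:\Gamma'(x)$. The two equalities are obtained by summing over $j$.\qedhere
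\end{itemize}
\end{proof}

\begin{lem}[Typability]\label{l:typable}
Every $\lambda$-term $t\in\SN_\beta$ is typable.
\end{lem}

\begin{proof}
By lexicographic induction on $\eta_\beta(t)$ and the size of $t$. The induction hypothesis applies to the reducts of $t$ and to its proper subterms. There are three possible shapes, where $k\ge0$.
\begin{itemize}
\item $t=x\,t_1\dots t_k$. Each $t_i$ has some type $\rho_i$. Give the head $x$ the type $[\rho_1]\to\dots\to[\rho_k]\to\star$.
\item $t=\lambda x.u$. We have some $\Gamma\vdash u:\tau$. Apply $(\mathtt{abs})$ with $M=\Gamma(x)+[\star]$.
\item $t=(\lambda x.u)\,v\,t_1\dots t_k$. The subterm $v$ has some type $\rho$, and the reduct $u\{x/v\}\,t_1\dots t_k$ has a derivation, in which $u\{x/v\}$ receives some type $\tau$. As $(\mathtt{app})$ puts no condition on environments, it suffices to give the type $\tau$ to $(\lambda x.u)v$. Lemma~\ref{l:sub} provides $\Gamma\vdash u:\tau$ and a family for $v:\Gamma(x)$. Adding the derivation for $v:\rho$ gives a family for $v:M$, where $M=\Gamma(x)+[\rho]$ covers $\Gamma(x)$. We conclude by $(\mathtt{abs})$ and $(\mathtt{app})$.\qedhere
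\end{itemize}
\end{proof}

\section{Preservation of $\beta$-Strong Normalisation for $\lj/\obox$}\label{s:psn}

We compare terms through their judgements:
\begin{itemize}
\item $t\approx t'$ if, for all $\Gamma,n,\tau$, we have $\Gamma\vdash^n t:\tau$ iff $\Gamma\vdash^n t':\tau$;
\item $t\succeq t'$ if, whenever $\Gamma\vdash^n t:\tau$, we have $\Gamma'\vdash^{n'}t':\tau$ for some $\Gamma'\subseteq\Gamma$ and $n'\le n$;
\item $t\succ t'$ if the same holds with $n'<n$.
\end{itemize}
The relation $\approx$ is an equivalence contained in $\succeq$, and it relates any two terms with the same expansion.

\begin{lem}[Contexts]\label{l:ctx}
The relations $\approx$, $\succeq$ and $\succ$ are closed under contexts.
\end{lem}

\begin{proof}
By taking expansions, it suffices to consider the contexts $\lambda x.\Box$, $\Box\,v$ and $v\,\Box$. In a derivation for $C\langle t\rangle$, replace each premise about $t$ by the judgement about $t'$ that the hypothesis provides. Types do not change, so $(\mathtt{app})$ still applies. Environments do not grow, so $(\mathtt{abs})$ still applies, by Lemma~\ref{l:cover}(1). For $\approx$, the conclusion keeps its environment and weight. For $\succeq$ and $\succ$, neither of them grows. For $\succ$, the weight drops because there is at least one premise about $t$.
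\end{proof}

\subsection{The equations}

\begin{lem}[Invariance]\label{l:eq}
If $t_0\equiv_\obox t_1$, then $t_0\approx t_1$, $\ell(t_0)=\ell(t_1)$ and $a(t_0)=a(t_1)$.
\end{lem}

\begin{proof}
The two sides of each equation have the same numbers of leaves and abstractions. By Lemma~\ref{l:ctx}, it remains to check that they are related by $\approx$. In the first three cases we show that derivations for the two sides are assembled from the same subderivations, so that their weights agree. Lemma~\ref{l:rel} translates the side conditions into facts about environments.
\begin{itemize}
\item $\sigma_1$. Since $y\notin\fv(u)$, a derivation for $\lambda y.(t[x/u])$ and one for $(\lambda y.t)[x/u]$ both consist of
\[ \Gamma\vdash t:\tau,\qquad \Theta\vdash u:M\ \text{ with $M$ covering }\Gamma(x), \]
and a multiset $N$ covering $\Gamma(y)$. Both have type $N\to\tau$ and environment $(\Gamma\setminus x\setminus y)+\Theta$.

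\item $\sigma_2$. Since $x\notin\fv(v)$, a derivation for $t[x/u]\,v$ and one for $(t\,v)[x/u]$ both consist of
\[ \Gamma\vdash t:N\to\tau,\qquad \Delta\vdash v:N,\qquad \Theta\vdash u:M\ \text{ with $M$ covering }\Gamma(x). \]
Both have type $\tau$ and environment $(\Gamma\setminus x)+\Delta+\Theta$.

\item $\mathtt{box}_1$. A derivation of type $\tau$ for either side contains
\[ \Gamma\vdash t:[\rho_1,\dots,\rho_p]\to\tau\qquad\text{and}\qquad \Delta_i\vdash v:\rho_i\quad(1\le i\le p), \]
where $p\ge1$. The side conditions give $\Gamma(x)=\ems$ and $\Delta_i(x)\neq\ems$ for all $i$. The remaining premises are:
\begin{itemize}
\item for $(t\,v)[x/u]$, one family $\Theta\vdash u:M$ with $M$ covering $\sum_i\Delta_i(x)$;
\item for $t\,(v[x/u])$, $p$ families $\Theta_i\vdash u:M_i$ with $M_i$ covering $\Delta_i(x)$.
\end{itemize}
By Lemma~\ref{l:cover}(2), we pass from one to the other by splitting or merging families, with $\Theta=\sum_i\Theta_i$. Both environments are $\Gamma+\sum_i(\Delta_i\setminus x)+\Theta$.

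\item $\mathtt{CS}$. By $\sigma_1$ and $\sigma_2$,
\[ t[x/u][y/v]\approx(\lambda y.(t[x/u]))\,v\approx(\lambda y.t)[x/u]\,v\approx((\lambda y.t)\,v)[x/u]\approx t[y/v][x/u]. \]

\item $\mathtt{box}_2$. By $\mathtt{box}_1$,
\[ t[y/v][x/u]\approx((\lambda y.t)\,v)[x/u]\approx(\lambda y.t)\,(v[x/u])\approx t[y/v[x/u]].\qedhere \]
\end{itemize}
\end{proof}

\subsection{The rules}

\begin{lem}[Reduction]\label{l:red}\hfill
\begin{enumerate}
\item $t[x/u]\succ t\{x/u\}$ for all $t$ and $u$. In particular, $t_0\to_{\mathtt w,\mathtt d}t_1$ implies $t_0\succ t_1$.
\item $t_0\to_{\mathtt c}t_1$ implies $t_0\succeq t_1$ and $\ell(t_1)>\ell(t_0)$.
\item $t_0\to_{\mathtt{dB}}t_1$ implies $t_0\approx t_1$, $\ell(t_1)=\ell(t_0)$ and $a(t_1)<a(t_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The claims about $\ell$ and $a$ are visible on the rules. For the others, Lemma~\ref{l:ctx} allows us to consider only steps at the root. In Points 1 and 2 we start from a derivation for $t[x/u]$ with premises
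\[ \Gamma\vdash^n t:\tau,\qquad \Theta\vdash^m u:M,\qquad M\text{ covers }\Gamma(x). \]
Its environment is $(\Gamma\setminus x)+\Theta$ and its weight is $n+m$.
\begin{enumerate}
\item Since $\Gamma(x)\subseteq M$, there is a subfamily $\Theta'\vdash^{m'}u:\Gamma(x)$, with $\Theta'\subseteq\Theta$ and $m'\le m$. Lemma~\ref{l:sub} gives
\[ (\Gamma\setminus x)+\Theta'\vdash^{\,n-\#\Gamma(x)+m'}t\{x/u\}:\tau. \]
This weight is less than $n+m$: either $\#\Gamma(x)\ge1$, or $m'=0$ while $m\ge1$ because $M\neq\ems$.

\item Let the reduct be $t'[x/u][y/u]$, so that $t=t'\{y/x\}$. A family for the variable $x$ with multiset $N$ has environment $x:N$ and weight $\#N$. Hence Lemma~\ref{l:sub} gives $\Gamma'\vdash^n t':\tau$ with
\[ \Gamma(x)=\Gamma'(x)+\Gamma'(y)\qquad\text{and}\qquad\Gamma\setminus x=\Gamma'\setminus x\setminus y. \]
Both $\Gamma'(x)$ and $\Gamma'(y)$ are non-empty, since $x,y\in\fv(t')$. By Lemma~\ref{l:cover}(2), the family for $u$ splits into two, whose multisets cover $\Gamma'(x)$ and $\Gamma'(y)$ respectively. As $y\notin\fv(u)$, two applications of $(\mathtt{jump})$ give
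\[ (\Gamma\setminus x)+\Theta\vdash^{n+m}t'[x/u][y/u]:\tau. \]

\item Using $\sigma_2$ once for each jump of $\mathtt L$, Lemma~\ref{l:eq} gives $(\lambda x.t)\mathtt L\ u\approx((\lambda x.t)u)\mathtt L$. The latter term has the same expansion as $t[x/u]\mathtt L$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The measure}

For a typable term $t$, let $W(t)$ be the least weight of a derivation for $t$, over all environments and types. By Lemma~\ref{l:rel}, $W(t)\ge\ell(t)$. The \textbf{measure} of $t$ is
\[ \mu(t)=\bigl(\,W(t),\ W(t)-\ell(t),\ a(t)\,\bigr)\in\mathbb N^3, \]
and we order $\mathbb N^3$ lexicographically.

\begin{thm}[Termination]\label{t:sn}
If $t$ is typable and $t\to_{\lj/\obox}t'$, then $t'$ is typable and $\mu(t')<\mu(t)$. Hence every typable term is in $\SN_{\lj/\obox}$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:eq}, $\equiv_\obox$ preserves typability and $\mu$, so we may assume $t\to_{\lj}t'$. Applying Lemma~\ref{l:red} to a derivation of weight $W(t)$ shows that $t'$ is typable and that $W(t')\le W(t)$. If this inequality is strict, we are done. Otherwise the step is $\mathtt c$ or $\mathtt{dB}$. A $\mathtt c$-step increases $\ell$, so the second component of $\mu$ decreases. A $\mathtt{dB}$-step preserves the second component and decreases the third.
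\end{proof}

\begin{thm}[PSN for $\lj/\obox$]\label{t:psn}
Every $\lambda$-term in $\SN_\beta$ is in $\SN_{\lj/\obox}$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:typable} and Theorem~\ref{t:sn}.
\end{proof}

As an illustration, consider the equivalent terms $(xx)[x/y][y/z]$ and $(xx)[x/y[y/z]]$, which are used in~\cite{AK12} to show that $\equiv_\obox$ is not a strong bisimulation. Both have measure $(6,2,0)$. Duplicating the jump on $x$ leads to measure $(6,1,0)$ from the first and to $(6,0,0)$ from the second. The two steps cannot be matched with each other, but the proof never needs to match them.

\section{Consequences of the main result}\label{s:cons}

\subsection{Terms with jumps}

PSN concerns reductions that start from a $\lambda$-term. In fact the equations never affect strong normalisation, whatever the starting term.

\begin{cor}
For every term $t$, the following are equivalent: $t\in\SN_{\lj}$; $t$ is typable; $t\in\SN_{\lj/\obox}$.
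\end{cor}

\begin{proof}
The second statement implies the third by Theorem~\ref{t:sn}, and the third trivially implies the first.

For the remaining implication, note that $u[x/v]\to_{\lj}^+u\{x/v\}$, by induction on $|u|_x$. Indeed, one step suffices if $|u|_x\le1$, and otherwise we use a $\mathtt c$-step and the induction hypothesis twice. Now repeat the proof of Lemma~\ref{l:typable} with $\eta_{\lj}$ in place of $\eta_\beta$. The only new shape is $u[x/v]\,t_1\dots t_k$. It has the same expansion as $(\lambda x.u)\,v\,t_1\dots t_k$, and both terms reduce to $u\{x/v\}\,t_1\dots t_k$. So the third case of that proof handles both.
\end{proof}

\subsection{Adding unboxing and equations on redexes}\label{s:unbox}

Accattoli and Kesner also prove PSN for larger systems~\cite[Section 6]{AK12}, \cite{AK12b}. These use the rules and equations below; $\hat\sigma_1$ and $\hat\sigma_2$ are due to Regnier~\cite{Reg94}. The letter $B$ denotes a context whose hole lies inside the argument of an application or the content of a jump, and which binds no free variable of $u$.
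\[
\begin{array}{lrcll}
(\mathtt u)& B\langle t[x/u]\rangle&\mapsto&B\langle t\rangle[x/u]&\text{if }x\notin\fv(t)\\
(\hat{\mathtt u})& t\,((\lambda x.v)u)&\mapsto&(\lambda x.t\,v)u&\text{if }x\notin\fv(t),\ x\notin\fv(v)\\
(\hat\sigma_1)&(\lambda x.\lambda y.t)u&\sim&\lambda y.((\lambda x.t)u)&\text{if }y\notin\fv(u)\\
(\hat\sigma_2)&(\lambda x.t\,v)u&\sim&(\lambda x.t)\,u\,v&\text{if }x\notin\fv(v)\\
(\widehat{\mathtt{box}})&(\lambda x.t\,v)u&\sim&t\,((\lambda x.v)u)&\text{if }x\notin\fv(t),\ x\in\fv(v)
\end{array}
\]
The same measure handles all of them, provided that every argument is typed at least twice.

\begin{thm}
The system with the rules $\mathtt{dB},\mathtt w,\mathtt d,\mathtt c,\beta,\mathtt u,\hat{\mathtt u}$, taken modulo the equations of Figure~\ref{f:calculus} and $\hat\sigma_1,\hat\sigma_2,\widehat{\mathtt{box}}$, enjoys PSN.
\end{thm}

\begin{proof}
Modify the type system by requiring $\#M\ge2$ in every type $M\to\tau$, and by saying that $M$ covers $N$ when $\#M\ge2$ and $N+N\subseteq M$. Lemma~\ref{l:cover} still holds, taking $M_i=N_i+N_i$ for $i\geq2$. Lemma~\ref{l:typable} still holds: in each of its three cases, double the chosen multisets and use each derivation for an argument twice. The other proofs of Sections~\ref{s:types} and~\ref{s:psn} depend on covering only through Lemma~\ref{l:cover}, so they are unchanged.

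The three new equations have the same expansions as $\sigma_1$, $\sigma_2$ and $\mathtt{box}_1$, and they preserve $\ell$ and $a$. Hence they preserve typability and $\mu$. It now suffices to show that the three new rules are contained in $\succ$. For $\beta$ this is Lemma~\ref{l:red}(1). For the other two, we claim that
\[ t\,(v[x/u])\succ(t\,v)[x/u]\qquad\text{if }x\notin\fv(t\,v).\tag{$*$} \]
Indeed, a derivation for the left side contains $p\ge2$ derivations for $v[x/u]$, each with its own family for $u$, whose multiset covers $\ems$. Any one of these families suffices to type the right side. The others, which have positive weight, are discarded.

Up to expansion, rule $\hat{\mathtt u}$ is $(*)$. For rule $\mathtt u$, expand $B$ and move the jump from the hole to the root, one constructor at a time. Leaving the body of an abstraction is $\sigma_1$, leaving the function of an application is $\sigma_2$, and leaving an argument is $(*)$. The last kind of move occurs at least once, so Lemmas~\ref{l:ctx} and~\ref{l:eq} give $B\langle t[x/u]\rangle\succ B\langle t\rangle[x/u]$.
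\end{proof}

\subsection{Unrestricted boxing}

In Lemma~\ref{l:eq}, the condition $x\in\fv(v)$ guarantees that there are enough derivations for $u$ to serve all $p$ derivations for $v$. The conclusions of~\cite{AK12} ask whether PSN survives the addition of \textbf{unrestricted boxing}, that is, of $\mathtt{box}_1$ and $\mathtt{box}_2$ as left-to-right rules without this condition.

It does not. We take the term of Guerrini's counterexample~\cite[Section 4.2]{AK12}, whose reduction uses both boxing and unboxing, and we reduce it without unboxing. Let $u=(zz)[z/y]$ and $t=u[x/u]$. Writing $\to_{\mathtt b}$ for boxing, we have
\[
\begin{array}{rllll}
t&\to_{\mathtt b}&(zz)[z/y[x/u]]&\to_{\mathtt c}\to_{\mathtt d}\to_{\mathtt d}&(y[x/u])\,(y[x'/u])\\
&\sim_{\sigma_2}&(y\,(y[x'/u]))[x/u]&\to_{\mathtt b}&y\,(y[x'/u][x/u])\\
&\to_{\mathtt b}&y\,(y[x'/u[x/u]])&=&y\,(y[x'/t]).
\end{array}
\]
So $t$ reduces to a term containing $t$, and therefore has an infinite reduction. Yet $t$ is obtained by three $\mathtt{dB}$-steps from $(\lambda x.(\lambda z.zz)y)\,((\lambda z.zz)y)$, which is in $\SN_\beta$.

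\section{Conclusions}

PSN for $\lj/\obox$ follows from two facts about non-idempotent derivations: the substitution equivalence preserves their judgements, and their weight bounds the number of variable occurrences in the term. The first fact removes the need to analyse how equations interact with reduction steps. The second removes the need for a termination measure specific to duplication. The same argument covers unboxing and the permutations of redexes, and the one side condition on which the box case relies cannot be dropped, even for a single direction of the equations.

\begin{thebibliography}{99}

\bibitem{AK10} B.~Accattoli and D.~Kesner. The structural $\lambda$-calculus. In \emph{CSL 2010}, LNCS 6247, pages 381--395.

\bibitem{AK12} B.~Accattoli and D.~Kesner. Preservation of strong normalisation modulo permutations for the structural $\lambda$-calculus. \emph{Logical Methods in Computer Science}, 8(1:28), 2012.

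\bibitem{AK12b} B.~Accattoli and D.~Kesner. The permutative $\lambda$-calculus. In \emph{LPAR-18}, LNCS 7180, pages 23--36, 2012.

\bibitem{BGL13} A.~Bernadet and S.~Graham-Lengrand. Non-idempotent intersection types and strong normalisation. \emph{Logical Methods in Computer Science}, 9(4:3), 2013.

\bibitem{BKV17} A.~Bucciarelli, D.~Kesner and D.~Ventura. Non-idempotent intersection types for the lambda-calculus. \emph{Logic Journal of the IGPL}, 25(4), 2017.

\bibitem{dC18} D.~de Carvalho. Execution time of $\lambda$-terms via denotational semantics and intersection types. \emph{Mathematical Structures in Computer Science}, 28(7), 2018.

\bibitem{Dav11} R.~David. A short proof that adding some permutation rules to $\beta$ preserves SN. \emph{Theoretical Computer Science}, 412, 2011. arXiv:1011.1335.

\bibitem{DR13} E.~De Benedetti and S.~Ronchi Della Rocca. Bounding normalization time through intersection types. arXiv:1307.8205, 2013.

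\bibitem{Gar94} P.~Gardner. Discovering needed reductions using type theory. In \emph{TACS 1994}, LNCS 789.

\bibitem{KV14} D.~Kesner and D.~Ventura. Quantitative types for the linear substitution calculus. In \emph{IFIP TCS 2014}, LNCS 8705.

\bibitem{Kfo00} A.~J.~Kfoury. A linearization of the lambda-calculus and consequences. \emph{Journal of Logic and Computation}, 10(3), 2000.

\bibitem{Klo80} J.~W.~Klop. \emph{Combinatory Reduction Systems}. PhD thesis, Utrecht University, 1980.

\bibitem{Mel95} P.-A.~Melli\`es. Typed $\lambda$-calculi with explicit substitutions may not terminate. In \emph{TLCA 1995}, LNCS 902.

\bibitem{Ned73} R.~P.~Nederpelt. \emph{Strong normalization in a typed lambda calculus with lambda structured types}. PhD thesis, Eindhoven University of Technology, 1973.

\bibitem{Reg94} L.~Regnier. Une \'equivalence sur les lambda-termes. \emph{Theoretical Computer Science}, 126(2), 1994.

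\end{thebibliography}

\end{document}
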